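# Semiclassical Ohsawa–Takegoshi extension theorem without global positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L^2$-minimal holomorphic extension from a submanifold $Y$ for high powers of an ample line bundle. The metric is positively curved at the points of $Y$ and arbitrary elsewhere. The asymptotics depend on the Lebesgue density $\theta$ of the set where the metric meets its plurisubharmonic envelope. Finski's Gaussian formula holds if and only if $Y$ lies in the interior of this set. More generally, a local formula holds if and only if $\theta>0$ on $Y$. We find this formula and the asymptotics of the optimal constant. For hypersurfaces, the condition $\theta>0$ is also equivalent to the semiclassical Ohsawa–Takegoshi estimate.

## 1. Introduction

The aim of this article is to determine what becomes of Finski's semiclassical extension theorem [F1] when the curvature has no sign away from the submanifold.

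Let $X$ be a connected projective manifold of dimension $n$, and let $Y\subset X$ be a closed complex submanifold of dimension $m$ and codimension $k\ge1$. Let $L$ be an ample line bundle and $F$ a holomorphic vector bundle on $X$, both with smooth Hermitian metrics. Fix smooth volume forms $dv_X$, $dv_Y$. For large $p$, every $g\in H^0(Y,L^p\otimes F)$ extends to $X$, and we write $E_pg$ for the extension of least $L^2$-norm. Put $\omega=\frac{i}{2\pi}R^L$.

*Our only curvature hypothesis is that $\omega$ is positive definite at each point of $Y$.*

We measure lengths with a Hermitian metric equal to $\pi\,\omega(\cdot,J\cdot)$ near $Y$. Points near $Y$ are written $(y,Z)$, with $Z$ in the normal space $N_y$. Fibres of $L$ and $F$ are identified by parallel transport along normal geodesics. Define
$$E^0_pg\,(y,Z)=g(y)\,e^{-p|Z|^2/2},\qquad \kappa=\frac{dv_X}{\omega^n/n!}\Big/\frac{dv_Y}{\omega^m/m!},$$
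where the first expression is cut off outside a fixed neighborhood of $Y$. When $\omega>0$ on all of $X$, [F1, Theorem 1.1] states that
$$\|E_p-E_p^0\|=O(p^{-(k+1)/2}),\qquad \|E_p\|^2\sim p^{-k}\max_Y\kappa. \tag{1.1}$$

In general a global object intervenes. Let $\varphi$ be the weight of the metric on $L$, so that a local frame has squared norm $e^{-\varphi}$. Let $u$ be the largest plurisubharmonic (psh) weight with $u\le\varphi$. We put
$$v=\varphi-u,\qquad D=\{v=0\},\qquad \theta(y)=\lim_{r\to0}\frac{\operatorname{vol}(D\cap B(y,r))}{\operatorname{vol}B(y,r)}.$$
Normalize Lebesgue measure $\lambda$ by $\int e^{-|w|^2}d\lambda=1$. For measurable $\Gamma\subset\mathbb C^k$, set
$$\mathcal K_\Gamma(w)=2^k\int_\Gamma e^{2w\cdot\bar\zeta-2|\zeta|^2}\,d\lambda(\zeta).$$
This equals $1$ for $\Gamma=\mathbb C^k$, and $\frac12\operatorname{erfc}(w_1/\sqrt2)$ for $\Gamma=\{\operatorname{Re}w_1\le0\}$. Let $\mathcal K_{y,p}$ be this function for the rescaled normal slice $\{\sqrt p\,Z:(y,Z)\in D\}\subset N_y$. Our model operator is
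$$E^D_{p,R}\,g\,(y,Z)=g(y)\,e^{-p|Z|^2/2}\,\frac{\mathcal K_{y,p}(\sqrt p\,Z)}{\mathcal K_{y,p}(0)}\quad\text{for }\sqrt p\,|Z|\le R,$$
extended by zero.

**Theorem 1.1.** *The density $\theta$ exists at every point of $Y$, and it is at most $\frac12$ outside the interior of $D$. If $\theta>0$ on $Y$, then*
$$\lim_{R\to\infty}\limsup_{p\to\infty}\,p^{k/2}\|E_p-E^D_{p,R}\|=0,\qquad \|E_p\|^2\sim p^{-k}\max_Y\frac{\kappa}{\theta}.$$

The density hypothesis cannot be weakened.

**Theorem 1.2.** *Suppose that $\theta(y)=0$ for some $y\in Y$.*

*(a) For every $R$ and all $s_p\in H^0(X,L^p\otimes F)$ of norm one,*
$$\limsup_{p\to\infty}\int_{B(y,R/\sqrt p)}|s_p|^2dv_X\le\tfrac12 .$$

*(b) If $Y$ is a hypersurface, the sequence $p\|E_p\|^2$ is unbounded.*

By (a), any extension of a peak section at $y$ has asymptotically at least half of its mass away from $y$. So no formula of the form "$g$ times a bounded normal profile at scale $p^{-1/2}$" can describe $E_p$. For hypersurfaces, the two theorems give $\limsup p\|E_p\|^2=\sup_Y\kappa/\theta\in(0,\infty]$ in all cases.

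We also obtain the exact range of validity of (1.1).

**Theorem 1.3.** *If $Y\subset\operatorname{int}D$, then (1.1) holds. If some $y\in Y$ lies outside $\operatorname{int}D$, then*
$$\liminf p^k\|E_p\|^2\ge2\kappa(y),\qquad \liminf p^{k/2}\|E_p-E_p^0\|\ge(\sqrt2-1)\,\kappa(y)^{1/2}.$$

**Remark 1.4.** a) Semipositive metrics have $D=X$. Unlike [F1], we treat only compact $X$.

b) The factor $2$ is sharp, and every $\theta\in(0,\frac12]$ occurs. Take $L=\mathcal O(1,1)$ on $\mathbb P^1\times\mathbb P^1$ and a positive definite quadratic form $Q$ in $t=(\log|z_1|^2,\log|z_2|^2)$. Let $u=\max_{\alpha\in[0,1]^2}(\alpha\cdot t-Q^*(\alpha))$, where $Q^*$ is the Legendre transform. Choose $\varphi$ equal to $Q$ near the parallelogram $\{\nabla Q\in[0,1]^2\}$ and larger than $u$ off it. By the domination principle, $u$ is the envelope. The density is $\frac12$ on the sides. At a vertex it is the angle, measured by $Q$, divided by $2\pi$. Products give examples with $m>0$.

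c) We expect Theorem 1.2(b) to hold in every codimension, but we do not prove this. For $k\ge2$ and zero density, we obtain Theorem 1.2(a) and the lower bounds of Theorem 1.3.

The refinements of (1.1) in [F2], which finds the second term of $\|E_p\|$, and in [F3], which treats jets, assume global positivity. Bounds of the form $e^{\epsilon p}$ go back to Zhang [Z], Bost [Bo] and Randriambololona [R]; see [F4] for continuous metrics.

For arbitrary smooth metrics, Berman [Be] found the limit of the Bergman function almost everywhere and its expansion inside $D$. Hisamoto [H] studied restricted Bergman kernels. Error-function profiles of Bergman kernels at an interface are due to Hedenmalm–Wennman [HW] in dimension one, Ross–Singer [RS] and Zelditch–Zhou [ZZ] for partial kernels, and Molag [M] for classes of weights on $\mathbb C^n$. Here we need operator estimates that are uniform along $Y$, with no assumption on $\partial D$.

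Let us indicate the origin of our tools. Vector fields on $L^*$ replace translations, an idea of Berman [Be] modeled on Bedford–Taylor. We combine it with Jensen measures, see [G]. The alternative between regular and zero-density points follows the pattern of Caffarelli's work on the obstacle problem [Caf]. Bounded psh weights with large Hessian are borrowed from Catlin [Cat]. As in [F1], we correct an explicit approximate extension by an $L^2$-estimate.

Section 2 describes the blow-ups of $D$. Section 3 relates concentration of sections to the density of $D$. Section 4 proves the theorems.

**Notations.** We write $z\cdot w=\sum z_jw_j$ and $\langle z,w\rangle=\operatorname{Re}(z\cdot\bar w)$. A *normal chart* at a point where $\omega>0$ consists of centered holomorphic coordinates, a frame of $L$ with $\varphi=|z|^2+O(|z|^4)$, and a holomorphic frame of $F$ orthonormal at the center. Normal charts are taken from a compact family. The integer $q$ is large and fixed.

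A *peak section* at $y\in Y$ is the Bergman kernel of $Y$ at $y$, applied to a unit vector and normalized to norm one. By [DLM, MM], it satisfies
$$|g_p(y)|^2\sim p^m\tfrac{\omega^m/m!}{dv_Y}(y),\qquad |g_p|^2\le Cp^me^{-c\sqrt p\operatorname{dist}(y,\cdot)}. \tag{1.2}$$

## 2. Geometry of the contact set

In this section we fix $y\in D$ with $\omega(y)>0$. Section 2.1 attaches a measure to each nearby point, and Section 2.2 uses these measures to describe blow-ups. We use two results of [Be, Theorem 1.1], see also [T]: $v\in C^{1,1}(X)$, and $(i\partial\bar\partial u)^n=0$ outside $D$. In particular $v\le C\operatorname{dist}(\cdot,D)^2$.

### 2.1. Jensen measures on the dual line bundle

Let $\pi:L^*\to X$ be the projection and $t$ a fibre coordinate. Put
$$\Phi=\log|t|^2+\varphi,\qquad U=\log|t|^2+u,\qquad K=\{\Phi=0\},\qquad\Sigma=\{U=0\}.$$
The function $U$ is psh, and $K\cap\Sigma$ lies over $D$. Sections of powers of $L$ are holomorphic functions on $L^*$. Those of $L^q$ and $L^{q+1}$ embed the complement of the zero section in some $\mathbb C^N$.

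Vector fields of degree $j$ along the fibres are sections of the Atiyah bundle twisted by $L^j$. Three consecutive large values of $j$ therefore give a finite-dimensional space of holomorphic vector fields on $L^*$ that generates $2$-jets off the zero section.

**Lemma 2.1.** *For each $\xi\in\Sigma$ there is a probability measure $\mu$ on $K\cap\Sigma$ such that*
$$w(\xi)\le\int w\,d\mu \tag{2.1}$$
*for every $w$ psh near $\{U\le0\}$. The inequality also holds for $w=\beta(VU)$, where $V$ is a holomorphic vector field on $L^*$ and $\beta$ is subharmonic on $\mathbb C$.*

*Proof.* We use Hartogs' theorem: if $r$ is the radius of the largest centered disc in the fibres of a pseudoconvex set, then $-\log r$ is psh.

Let $w$ be psh on $\{U<\epsilon\}$ and negative on $K$. The set $\{U<\epsilon,\ w<0\}$ contains $\{\Phi\le0\}$. Its radii define a psh weight $\psi\le\varphi-\delta$ for some $\delta>0$. Hence $\psi\le u-\delta$, and so $w<0$ on $\{U\le0\}$. This proves $w(\xi)\le\max_Kw$ for all admissible $w$.

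Apply Hahn–Banach to the sublinear functional $f\mapsto\inf\{-w(\xi):w\le-f\text{ on }K\}$ on $C(K)$. We obtain a probability measure on $K$ satisfying (2.1). Taking $w=U$ shows that it is carried by $\Sigma$.

Now fix $T>0$ and apply Hartogs' theorem to
$$\{(\zeta,\tau):U(\zeta)<\epsilon,\ |\tau|<T,\ U(e^{\epsilon\tau V}\zeta)<\epsilon\}.$$
As $\epsilon\to0$, the inverse radius converges uniformly on $\Sigma$ to $\max(2|VU|,1/T)$, because $U$ is $C^1$. Letting $T\to\infty$ gives (2.1) for $\log|VU|$.

Since $t\partial_tU=1$, the same holds for $\log|VU-a|$ with any $a\in\mathbb C$. For large $|a|$, the difference of the two sides is nonnegative, harmonic in $a$, and zero at infinity, so it vanishes. Thus equality holds for harmonic $\beta$. The Riesz decomposition gives the general case. ∎

For each $x$, fix such a measure $\mu_x$ for one point $\xi_x\in\Sigma$ over $x$, and rotate it for the other points. For $x\in D$, take the Dirac mass. In a chart we choose $\xi_x$ with $t>0$. The barycenter of $\mu_x$ is $\xi_x$. Let
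$$\nu(x)=\int|\zeta-\xi_x|^2d\mu_x(\zeta),$$
which is positive for $x\notin D$. By Taylor's formula, every smooth $\Xi$ near $K\cup\Sigma$ satisfies
$$\Big|\int\Xi\,d\mu_x-\Xi(\xi_x)\Big|\le C\|\Xi\|_{C^2}\,\nu(x). \tag{2.2}$$

In a normal chart at $y$, choose global holomorphic fields $V_j=\partial/\partial z_j+O(|\zeta-\xi_y|^2)$. For small $a\in\mathbb C^n$, let $\gamma_a$ be the time-one flow of $\sum a_jV_j$, and put
$$G_x(a)=\int\Phi\circ\gamma_a\,d\mu_x-\Phi(\gamma_a\xi_x).$$

**Lemma 2.2.** *The following hold for $x,x'$ near $y$.*

*(a) We have $|dv_x|\le C\nu(x)$ and*
$$v(x')\ge v(x)+dv_x(x'-x)-C\nu(x)|x'-x|^2 .$$
*Moreover, there are linear maps $J_x$, tending to the identity as $x\to y$, with*
$$G_x(a)\le-dv_x(J_xa)+C\nu(x)|a|^2. \tag{2.3}$$

*(b) There is $c>0$ with the following property. For every $N$ there is $\epsilon>0$ such that the complement of any $N$ balls of radius $\epsilon$ in $X$ has $\pi_*\mu_x$-measure at least $c\,\nu(x)$.*

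*Proof.* (a) By (2.2), $\|G_x\|_{C^2}\le C\nu(x)$. Apply (2.1) to $U\circ\gamma_a$ and use $U\le\Phi$. This gives $v(\pi\gamma_a\xi_x)\ge-G_x(a)$, with equality at $a=0$. The maps $a\mapsto\pi\gamma_a\xi_x$ are uniformly local diffeomorphisms. The assertions follow, with $J_x$ their differential at $0$.

(b) Use a normal chart at $x$. Take sections $s_1,s_2$ of $L^q,L^{q+1}$ with the same $2$-jets at $x$ as the powers of the frame, and rescale them so that $s_i(\xi_x)=1$. On $K\cap\{|z|\le\delta\}$ we have $|s_i|^2\le1-c|z|^2$. Hence, on this set,
$$\sum_i2\operatorname{Re}(1-s_i)=\sum_i\big(|1-s_i|^2+1-|s_i|^2\big)\ge c|\zeta-\xi_x|^2 .$$
The left side has integral zero over $K$. So $\mu_x(\{|z|>\delta\})\ge c\,\nu(x)$.

For $b$ outside a fixed neighborhood of $y$, choose a section
$$s_b\in H^0(X,L^q)\quad\text{with}\quad s_b(b)=0,\quad|s_b|\le1,\quad|s_b|\ge c\text{ near }y. \tag{2.4}$$
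Let $w=\log|s_b|^2$ on $L^*$. Let $\Xi\ge w$ be a smooth truncation from below, with bounded $C^2$-norm and $\Xi(\xi_x)=w(\xi_x)$. By (2.1) and (2.2), $\int(\Xi-w)\,d\mu_x\le C\nu(x)$. Thus $B(b,\epsilon)$ has measure at most $C\nu(x)/|\log\epsilon|$, which proves (b). ∎

### 2.2. Regular points and their blow-ups

We call $y$ *regular* if there is a vector $e$ with $dv_x(e)\le-\nu(x)$ for all $x$ near $y$. Interior points of $D$ are regular. Near a regular point,
$$c\,\nu(x)\le|dv_x|\le C\operatorname{dist}(x,D). \tag{2.5}$$
Let $\Gamma_y$ be the cone on which all limits of $dv_x/|dv_x|$, as $x\to y$ with $x\notin D$, are nonpositive. At a regular point it has nonempty interior.

A *blow-up* is given by points $y_j\in D$ tending to $y$, converging normal charts at $y_j$, and numbers $r_j\to0$. We put $v_j(z)=r_j^{-2}v(r_jz)$ and $D_j=D/r_j$. After extraction, $v_j\to v_\infty$ in $C^1_{\rm loc}$, and $D_j$ converges to a closed set $\Gamma$ in the sense of Kuratowski. The function $u_\infty=|z|^2-v_\infty$ is psh. If $\nu(x)\to0$ as $x\to y$, then $v_\infty$ is convex by Lemma 2.2(a).

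A *tube* in $\mathbb C^n$ is a set that has the form $B+i\mathbb R^n$ in some unitary coordinates, with $B\subset\mathbb R^n$ closed, convex and of nonempty interior.

**Proposition 2.3.** *Let $y$ be regular.*

*(a) $\Gamma$ is a tube containing $\Gamma_y$, and it equals $\Gamma_y$ if $y_j=y$. Also $1_{D_j}\to1_\Gamma$ locally uniformly off $\partial\Gamma$.*

*(b) $v_\infty\le2\operatorname{dist}(\cdot,\Gamma)^2$.*

*(c) $\Gamma$ is an intersection of half-spaces $\{\langle\ell,z\rangle\le\beta\}$. For each of them there are, along a subsequence, unit vectors $\ell_j\to\ell$ and numbers $\beta_j\to\beta$ such that*
$$v_j(z)\ge2\big(\langle\ell_j,z\rangle-\beta_j\big)_+^2-o(1)\qquad\text{for }|z|\le R_j:=r_j^{-1/10}.$$

The proof rests on the following estimate.

**Lemma 2.4.** *Let $y$ be regular, and use a normal chart at a nearby point of $D$. Let $r$ be small, $b\notin D$, $|b|\le r$, and $\ell=\nabla v(b)/|\nabla v(b)|$. Then for $|x|\le r$,*
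$$\partial_\ell v(x)\ge4\langle\ell,x-b\rangle-Cr^{5/4},\qquad|\partial_{i\ell}v(x)|\le Cr^{5/4}.$$

*Proof.* By Lemma 2.2(a) and (2.5), every $z\in D$ in the chart satisfies $\langle\ell,z-b\rangle\le C_1(|z|^2+r^2)$. Choose a uniformly bounded global field $V$ having the same $2$-jet at $\xi'=(0,1)$ as
$$\big(\langle\ell,b\rangle+C_1r^2-\tfrac12\bar\ell\cdot z\big)\,t\partial_t+\sum_j\big(C_1z_j-\tfrac12\ell_j\big)\partial_{z_j}.$$
Over $D$ we have $\partial u=\partial\varphi=\bar z+O(|z|^3)$. Therefore $\operatorname{dist}(VU,\mathbb R_+)\le C|\zeta-\xi'|^3$ on $K\cap\Sigma$.

The function $\beta(a)=|\operatorname{Im}\sqrt a|$ is subharmonic on $\mathbb C$, and
$$\beta(a)^2\le\operatorname{dist}(a,\mathbb R_+)\le2\beta(a)|a|^{1/2}.$$
Since $\nu(x)\le Cr$, Lemma 2.1 and Hölder's inequality give
$$\beta(VU(\xi_x))\le C\int|\zeta-\xi'|^{3/2}d\mu_x\le Cr^{3/4}.$$
On the other hand,
$$VU(\xi_x)=-\langle\ell,x-b\rangle+\tfrac14(\partial_\ell v-i\partial_{i\ell}v)(x)+O(r^2)=O(r).$$
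This number is therefore within $Cr^{5/4}$ of $\mathbb R_+$. ∎

*Proof of Proposition 2.3.* If $e'$ is interior to $\Gamma_y$, then $v$ is nonincreasing near $y$ in all directions close to $e'$. So $D$ is locally stable under translation in these directions. In particular $\Gamma+\Gamma_y\subset\Gamma$.

Fix $b\notin\Gamma$. Apply Lemma 2.4 to $r_jb$ with $r=3r_jR_j$, and integrate the first inequality along the resulting vector $\ell_j$. This gives the estimate in (c), with $\beta_j=\langle\ell_j,b\rangle$ and error $O(r^{9/4}/r_j^2)=o(1)$. Let $\ell_b$ be a limit of $\ell_j$. Then
$$v_\infty\ge2\langle\ell_b,z-b\rangle_+^2,\qquad\partial_{i\ell_b}v_\infty=0.$$

Let $\Gamma'$ be the intersection of the half-spaces $\{\langle\ell_b,z-b\rangle\le0\}$. We have $\Gamma\subset\{v_\infty=0\}\subset\Gamma'$. No $b\notin\Gamma$ is interior to $\Gamma'$, and $\Gamma'$ is the closure of its interior. So the three sets coincide, which proves (c).

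It follows that $\Gamma$ is invariant under $\mathbb R\,i\ell_b$. Hence $\langle i\ell_b,\ell_{b'}\rangle=0$ for all $b,b'$, and these vectors lie in $\mathbb R^n$ for suitable unitary coordinates. Thus $\Gamma$ is a tube. The convergence of $1_{D_j}$ inside $\Gamma$ follows from the stability under translations noted above.

Lemma 2.2(a) also shows that each limit covector defining $\Gamma_y$ is at most $C|z|^2$ on $D$. So $\Gamma\subset\Gamma_y$ when $y_j=y$.

Finally, $v_\infty$ is convex by (2.5), and plurisubharmonicity of $u_\infty$ gives $\partial_a^2v_\infty+\partial_{ia}^2v_\infty\le4$ for unit $a$. Hence $\partial_a^2v_\infty\le4$, which proves (b). ∎

## 3. Concentration of holomorphic sections

This section shows that a section can put more than half of its mass near $y$ only if $y$ is regular. We assume $\omega(y)>0$.

### 3.1. Three standard estimates

Choose sections $t_\alpha$ generating $L^q\otimes F^*$ such that $\rho_s=\sum|t_\alpha(s)|^2$ equals $|s|^2$ at $y$. For $s\in H^0(X,L^p\otimes F)$, the function $\rho_s$ is comparable to $|s|^2$, and $\log\rho_s+(p+q)\varphi$ is psh.

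Suppose $\|s\|\le1$. The submean inequality and Cauchy's estimates at scale $p^{-1/2}$ give $|\nabla^j\rho_s|\le C_jp^{n+j/2}$. They also show that
$$\{\rho_s\ge e^{-A}p^n\}\text{ is covered by }N(A)\text{ balls of radius }3p^{-1/2}, \tag{3.1}$$
with $N(A)$ independent of $p$ and $s$. The definition of $u$ then gives
$$|s|^2\le Cp^ne^{-pv}. \tag{3.2}$$

Next, let $\sigma$ be continuous with $|\sigma|\le C_0$, and suppose that $\frac p2u+\sigma$ is psh. Let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with values in $L^p\otimes F$. Assume that the Levi form of $\frac p2u+\sigma$ is at least $\gamma>0$ near $\operatorname{supp}\alpha$. Then there is $\chi$ with
$$\bar\partial\chi=\alpha,\qquad\int|\chi|^2e^{pv}\le\frac{C}{\gamma}\int|\alpha|^2e^{pv}, \tag{3.3}$$
where $C$ depends on $C_0$. This is the Hörmander–Demailly estimate [D] for the weight $(p-q)u+q\varphi_0+\sigma$, with $\varphi_0$ a fixed positive weight.

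### 3.2. Mass and density

**Proposition 3.1.** *If $y$ is not a regular point of $D$, the conclusion of Theorem 1.2(a) holds at $y$.*

*Proof.* For $y\notin D$, use (3.2). Let $y\in D$, and suppose that the mass exceeds $\frac12+\eta$ along a subsequence. We show that $y$ is regular. Constants below are independent of $p$ and of the parameter $A$.

Put $\rho=\rho_{s_p}$ and $r=2R/\sqrt p$. Let $\chi:\mathbb C^n\to[0,1]$ be a cutoff, equal to $1$ on the unit ball and supported in the ball of radius $2$. Let $da$ be the multiple of Lebesgue measure that agrees with $dv_X$ at $y$. On a small fixed ball, set
$$M^0(z)=\int\rho(z+a)\chi(a/r)\,da.$$
The chart can be chosen so small that the total mass of $\rho$ in it is less than $1+\eta/2$. Then $M^0(0)>\frac12$, while $M^0(z)<\frac12$ for $|z|\ge3r$. So $M^0$ attains its maximum at a point $a^*=O(r)$.

Near $K\cup\Sigma$, define the bounded function
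$$M(\zeta)=\int\rho(\pi\gamma_a\zeta)\,\chi\big((a-a^*)/r\big)\,da.$$
Near $\xi_y$ we have $\pi\gamma_a\zeta=z+a+O\big(|a|(|\zeta-\xi_y|^2+|a|^2)\big)$. Hence $M(\zeta)-M^0(z+a^*)$ is $O(r^2+|\zeta-\xi_y|^2)$. For $|\zeta-\xi_y|\le r$, its derivatives of order $j\le2$ are $O(r^{2-j})$. Since $a^*$ is a maximum, we get
$$M(\zeta)\le M(\xi)+dM_\xi(\zeta-\xi)+C|\zeta-\xi|^2 \tag{3.4}$$
for $\xi=\xi_y$. Here $dM_\xi$ is extended to $\mathbb C^N$ by orthogonal projection. By continuity of second derivatives, (3.4) holds with constant $2C$ for $\xi=\xi_x$, when $x$ is close enough to $y$, depending on $p$.

By (3.1), $M\le e^{-A}$ outside the preimage of a bounded number of balls of radius $O(r)$. On that set we may subtract $A-C$ from the right side of the inequality $\log s\le s-1$, where $s=M/M(\xi_x)$. For $p$ large in terms of $A$, (3.4) and Lemma 2.2(b) then give
$$\int\log\frac{M}{M(\xi_x)}\,d\mu_x\le(C-cA)\,\nu(x). \tag{3.5}$$

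For the opposite bound, apply (2.1) to $(\log\rho+(p+q)\Phi)\circ\gamma_a$:
$$\int\log\frac{\rho(\pi\gamma_a\zeta)}{\rho(\pi\gamma_a\xi_x)}\,d\mu_x(\zeta)\ge-(p+q)G_x(a).$$
Average this against the probability density $\rho(\pi\gamma_a\xi_x)\chi((a-a^*)/r)/M(\xi_x)$, and call its barycenter $\bar a_x$. By concavity of the logarithm and (2.3), the left side of (3.5) is at least $(p+q)\,dv_x(J_x\bar a_x)-C\nu(x)$.

Fix $A$ large, and then $p$. We obtain $(p+q)\,dv_x(J_x\bar a_x)\le-2\nu(x)$ near $y$. The vector $J_x\bar a_x$ converges as $x\to y$, and $|dv_x|\le C\nu(x)$. Hence $y$ is regular. ∎

**Corollary 3.2.** *At a regular point, $\theta(y)$ is the solid angle of $\Gamma_y$. It is positive, and at most $\frac12$ if $y\in\partial D$. At any other point, $\theta(y)=0$.*

*Proof.* The first assertions follow from Proposition 2.3(a).

Suppose that $D$ has positive upper density at $y$. Then some blow-up centered at $y$ has $\Gamma$ of positive measure. Since $v_\infty\le C\operatorname{dist}(\cdot,\Gamma)^2$, we have $v_\infty=o(|z-a|^2)$ at a Lebesgue point $a$ of $\Gamma$. So for some $\delta>0$ and all large $j$, $v_j<\delta^2/8$ on $B(a,\delta)$.

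Let $a'\in B(a,\delta/2)$. Write $\varphi_j,u_j$ for the rescaled weights, and let $h$ be the pluriharmonic part of the second-order Taylor polynomial of $\varphi_j$ at $a'$. Then $h\le\varphi_j-\frac12|z-a'|^2$ on $B(a',\delta/2)$, so $h<u_j$ on its boundary. Replacing $u_j$ by $\max(u_j,h)$ in this ball gives a competitor for the envelope. Thus $a'\in D_j$.

Now choose $p_j$ with $\delta r_j\sqrt{p_j}\to T$. Take the constant section of a normal chart at $r_ja$, cut it off inside the ball just found in $D$, and correct it by (3.3) with $\sigma=0$. For large $T$, the result has more than $\frac34$ of its mass within $O(p_j^{-1/2})$ of $y$. By Proposition 3.1, $y$ is regular. ∎

This proves the first assertion of Theorem 1.1 and Theorem 1.2(a).

## 4. Asymptotics of the extension operator

Section 4.1 treats the model space. Sections 4.2–4.4 prove Theorem 1.1. Sections 4.5 and 4.6 prove Theorems 1.3 and 1.2(b).

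### 4.1. Model spaces

Let $\mathcal F$ be the Fock space of entire functions in $L^2(\mathbb C^k,e^{-|w|^2}d\lambda)$.

**Lemma 4.1.** *Let $\Gamma\subset\mathbb C^k$ be a tube.*

*(a) We have $\|\mathcal K_\Gamma\|^2=\mathcal K_\Gamma(0)$. Suppose that $f\in\mathcal F$, and that $\Gamma$ is an intersection of half-spaces $\{\langle\ell,w\rangle\le\beta\}$, $|\ell|=1$, outside each of which*
$$|f|^2e^{-|w|^2}\le Ce^{-2(\langle\ell,w\rangle-\beta)^2}.$$
*Then $f(0)=(f,\mathcal K_\Gamma)$.*

*(b) For $\epsilon,\theta_0>0$ there is $A=A(\epsilon,\theta_0)$ with the following property. If $\mathcal K_\Gamma(0)\ge\theta_0$, there is $f\in\mathcal F$ with $f(0)=1$, $\|f-\mathcal K_\Gamma/\mathcal K_\Gamma(0)\|\le\epsilon$, and*
$$|f|^2e^{-|w|^2}\le A(1+|w|)^{-2k-2}e^{-2\operatorname{dist}(w,\Gamma)^2}.$$

*Proof.* Write $\Gamma=B+i\mathbb R^k$. The Bargmann transform
$$\mathcal B\eta(w)=(2/\pi)^{k/4}\int_{\mathbb R^k}\eta(s)\,e^{2w\cdot s-|s|^2-w\cdot w/2}\,ds$$
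is unitary from $L^2(\mathbb R^k)$ to $\mathcal F$, and it sends $\eta_0=(2/\pi)^{k/4}e^{-|s|^2}$ to $1$. Integrating over $\operatorname{Im}\zeta$ in the definition of $\mathcal K_\Gamma$ gives $\mathcal K_\Gamma=\mathcal B(1_B\eta_0)$.

(a) Write $f=\mathcal B\eta$. It suffices to show that $\eta$ is supported in $B$. After a real rotation, $\ell=e_1$. For fixed $w_2,\dots,w_k$, the function $fe^{w_1^2/2}$ is a Laplace transform in $s_1$. It is bounded by $Ce^{2\beta\operatorname{Re}w_1}$ in a right half-plane. By the Paley–Wiener theorem, $\eta$ vanishes for $s_1>\beta$.

(b) Restrict $\eta_0$ to the points of $B$ with $|s|\le1/\delta$ and $\operatorname{dist}(s,\partial B)\ge2\delta$, and mollify at scale $\delta$. The resulting $\eta$ tends to $1_B\eta_0$ in $L^2$ as $\delta\to0$, uniformly over convex sets $B$.

If $B$ contains the ball of radius $\delta$ about $s$, then projecting $a\in\mathbb R^k$ onto $B$ shows that
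$$|a-s|^2-\operatorname{dist}(a,B)^2\ge2\delta|a-s|-\delta^2. \tag{4.1}$$
Moreover, $|\mathcal B\eta|\,e^{-|w|^2/2}$ is a constant times
$$\Big|\int\eta(s)\,e^{-|s-\operatorname{Re}w|^2+2i\,s\cdot\operatorname{Im}w}\,ds\Big|.$$
Inequality (4.1) and integration by parts give the required bound for $f=\mathcal B\eta/\mathcal B\eta(0)$. ∎

### 4.2. Limits along the submanifold

Assume $\theta>0$ on $Y$. All points of $Y$ are then regular. Near a regular point the cones $\Gamma_y$ contain a fixed open cone, so $\theta\ge\theta_0>0$ on $Y$.

*In Sections 4.2–4.4 we multiply lengths by $\sqrt p$, and the volume forms by $p^n$ and $p^m$.* This multiplies operator norms by $p^{k/2}$.

Take any $y_j\in Y$ and $p_j\to\infty$. Choose normal charts $(z',w)$ at $y_j$ with $\{w=0\}$ tangent to $Y$, and blow up with $r_j=p_j^{-1/2}$. After extraction $y_j\to y$. The limit tube contains $\mathbb C^m\times\{0\}$, so it equals $\mathbb C^m\times\Gamma$ for a tube $\Gamma\subset\mathbb C^k$.

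On bounded sets, the tubular coordinates differ by $o(1)$ from $(z',w)$. Parallel transport along normal geodesics differs by $o(1)$ from transport by the normalized holomorphic frames. By Proposition 2.3(a),
$$\mathcal K_{x,p_j}\to\mathcal K_\Gamma,\qquad\mathcal K_\Gamma(0)\ge\theta(y), \tag{4.2}$$
with equality if $y_j=y$. The convergence is locally uniform, and it is uniform for $x\in Y$ at bounded distance from $y_j$.

Let $\mathsf t(R)$ be the supremum, over tubes with $\mathcal K_\Gamma(0)\ge\theta_0$, of the norm of $\mathcal K_\Gamma$ on $\{|w|>R\}$. By Lemma 4.1(b), $\mathsf t(R)\to0$. From (4.2) and Lemma 4.1(a), for fixed $R$,
$$\|E^D_{p,R}g\|^2=\int_Y\Big(\frac{\kappa(y)}{\mathcal K_{y,p}(0)}+O(\mathsf t(R)^2)+o(1)\Big)|g(y)|^2. \tag{4.3}$$

Let $\Pi_p$ be the orthogonal projection onto the holomorphic sections vanishing on $Y$. Theorem 1.1 follows from the next two statements.

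**Proposition 4.2.** $\limsup_p\|\Pi_pE^D_{p,R}\|\le C\,\mathsf t(R)$.

**Proposition 4.3.** *For $\epsilon>0$, $R\ge R(\epsilon)$ and $p\ge p(\epsilon,R)$, every $g$ has a holomorphic extension $s$ with $\|s-E^D_{p,R}g\|\le C\epsilon\|g\|$. The constant $C$ is independent of $\epsilon$, $R$ and $p$.*

*Proof of Theorem 1.1.* We have $E_pg=s-\Pi_ps$. Therefore
$$E_pg-E^D_{p,R}g=(1-\Pi_p)(s-E^D_{p,R}g)-\Pi_pE^D_{p,R}g,$$
which proves the first formula.

By (4.2), there is $y_0\in Y$ with
$$\limsup_p\,\sup_Y\frac{\kappa}{\mathcal K_{\cdot,p}(0)}\le\frac{\kappa(y_0)}{\theta(y_0)}.$$
By (4.3), this bounds $\limsup\|E_p\|^2$. Testing (4.3) on peak sections at any $y\in Y$ gives $\liminf\|E_p\|^2\ge\kappa(y)/\theta(y)$. ∎

### 4.3. Almost orthogonality, a proof of Proposition 4.2

Let $s$ be holomorphic with $\|s\|=1$ and $s|_Y=0$. Put $s^*(x)=\sup_{B(x,3)}|s|$, and define
$$N(y)^2=p^{-n}+\int_{|w|\le p^{1/20}}s^*(y,w)^2\,d\lambda,\qquad I(y)=\int_{|w|\le R}s(y,w)\,\overline{\mathcal K_{y,p}(w)}\,e^{-|w|^2/2}\,d\lambda.$$
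The submean inequality gives $\int_YN^2\le C$. Also
$$|(s,E^D_{p,R}g)|\le C\int_Y\big(|I|+o(1)N\big)|g|.$$
So it suffices to prove $\limsup|I(y_j)|/N(y_j)\le C\,\mathsf t(R)$ along any sequence $(y_j,p_j,s_j)$.

Blow up as in Section 4.2, so that $R_j=p_j^{1/20}$. Let $f_j$ represent $s_j/N(y_j)$ on the slice $\{z'=0\}$. For $|w|\le R_j$, this slice is within $o(1)$ of the geodesic fibre, and $p_j\varphi=|w|^2+o(1)$ on it. The definition of $N$ and (3.2) give, for $|w|\le R_j/2$,
$$|f_j|^2e^{-|w|^2}\le C\min\big(1,\ p_j^ne^{-v_j(0,w)}\big). \tag{4.4}$$
A subsequence converges locally uniformly to some $f$ with $\|f\|_{\mathcal F}\le C$ and $f(0)=0$.

Take a half-space from Proposition 2.3(c). Since $v_j$ vanishes on $Y$, the tangential part of $\ell_j$ is $O(1/R_j)$, so its normal part has length $1-O(R_j^{-2})$. After a converging sequence of rotations of the $w$-coordinates, we get
$$v_j(0,w)\ge2(\operatorname{Re}w_1-\beta_j)_+^2-C\qquad\text{for }|w|\le R_j.$$

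Fix $w'=(w_2,\dots,w_k)$, and consider
$$h_j(w_1)=f_j(w)\,e^{w_1^2/2-2\beta_jw_1+\beta_j^2}\,e^{-|w'|^2/2}$$
on the right half-disc of radius $R_j/4$ centered at $\beta_j$. Its squared modulus is $|f_j|^2e^{-|w|^2}e^{2(\operatorname{Re}w_1-\beta_j)^2}$. By (4.4), this is at most $C$ on the diameter and at most $Cp_j^n$ on the arc.

The harmonic measure of the arc, seen from a fixed point, is $O(1/R_j)$, and $(\log p_j)/R_j\to0$. So the limit of $h_j$ is bounded by a constant independent of $w'$. This is the hypothesis of Lemma 4.1(a). Hence $(f,\mathcal K_\Gamma)=f(0)=0$.

The limit of $I(y_j)/N(y_j)$ is the part of this scalar product coming from $|w|\le R$. It is therefore at most $C\,\mathsf t(R)$ in modulus. ∎

### 4.4. Construction of extensions, a proof of Proposition 4.3

Outside $D$ the Levi form of $u$ is degenerate, so we first add a bounded weight. In this paragraph and in Lemma 4.4, lengths are not rescaled. A *$c$-barrier at $(x,r)$* is a continuous function $\sigma$ such that:

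- $\sigma$ is supported in $B(x,2r)$ and $0\le\sigma\le r^2/c$;
- $u+\sigma$ is psh, with Levi form at least $c$ on $B(x,cr)$.

Barriers can be found in a blow-up. Suppose that $h$ is continuous and strictly psh on a closed neighborhood of a point, and that $h-u_\infty$ is larger at that point than on the boundary. For a suitable constant $b$, the functions $(h+b-u_j)_+$ then rescale to $c$-barriers for all large $j$, with $c$ independent of $j$.

**Lemma 4.4.** *There is $c>0$ such that a $c$-barrier exists at $(y,r)$ for all $y\in Y$ and $r<c$.*

*Proof.* Otherwise, blow up along a sequence for which $c=1/j$ fails. Write the limit tube as $B+i\mathbb R^n$. There are a unit vector $e\in\mathbb R^n$ and $c_0\in(0,1]$ such that $B$ contains the ball of radius $c_0\tau$ about $\tau e$ for every $\tau>0$. With $z=s+it$, put
$$h=|z|^2-2|s-\tau e|^2+\tau^{3/2}(2|s|^2-|t|^2).$$
Its Levi form is $\tau^{3/2}/2$, and $u_\infty-h=2\tau^2$ at the origin. Proposition 2.3(b) and (4.1) give
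$$u_\infty-h\ge4c_0\tau|s|-6\tau^2-\tau^{3/2}(2|s|^2-|t|^2).$$
For small $\tau$, on the unit sphere this is at least $\tau^{3/2}-6\tau^2>2\tau^2$. So barriers exist along the sequence, a contradiction. ∎

Take $r=6R/(c\sqrt p)$ and barriers $\sigma_i$ at the points of a maximal $cr/2$-separated subset of $Y$. Their supports have bounded overlap. For large $R$, the function $\sigma=r^{-2}\sum\sigma_i$ is therefore bounded independently of $R$ and $p$, and $\frac p2u+\sigma$ is psh. In rescaled units, its Levi form is at least $c'R^{-2}$ on $\{|w|\le3R\}$.

*Proof of Proposition 4.3.* Fix $\epsilon$, take $A$ from Lemma 4.1(b), and then fix $R$ large. The terms $o(1)$ refer to $p\to\infty$.

Choose a partition of unity $(\chi_i)$ on $Y$, subordinate to balls of radius $R^2$ with bounded overlap, with $|d\chi_i|\le CR^{-2}$. Extend it constantly along the normal fibres. Let $\chi_R$ be a cutoff equal to $1$ for $|w|\le R$, supported in $|w|\le2R$, with $|d\chi_R|\le C/R$.

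Use a normal chart at the center of each ball. By the compactness in Section 4.2, there is a tube $\Gamma_i$ with $\mathcal K_{\Gamma_i}(0)\ge\theta_0$ such that, over the doubled ball and for $|w|\le3R$,
$$pv\le2\operatorname{dist}(w,\Gamma_i)^2+1,\qquad\mathcal K_{y,p}=\mathcal K_{\Gamma_i}+o(1).$$
Let $f_i$ be the function given by Lemma 4.1(b). In the chart, $Y$ is a graph $w=\psi_i(z')$ with $\psi_i=o(1)$. In the holomorphic frames, set
$$s_i=g(z')\,f_i(w-\psi_i(z')),\qquad\tilde s=\chi_R\sum_i\chi_is_i.$$
Then $\tilde s|_Y=g$.

By Cauchy's estimates, $s_i$ differs from $g(y)f_i(w)e^{-|w|^2/2}$ by $o(1)$ times the norm of $g$ on the doubled ball. For large $R$ and $p$, we therefore have
$$\|\tilde s-E^D_{p,R}g\|\le C\epsilon\|g\|.$$
The pointwise bound on $f_i$ absorbs the factor $e^{pv}$. It gives
$$\int|\bar\partial\tilde s|^2e^{pv}\le(CAR^{-4}+o(1))\|g\|^2 .$$
Here the derivatives of $\chi_i$ contribute $R^{-4}$, and those of $\chi_R$ contribute $R^{-2}\int_{|w|\ge R}|w|^{-2k-2}d\lambda\le CR^{-4}$.

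By (3.3) with the weight $\sigma$ above, there is $\chi$ with $\bar\partial\chi=\bar\partial\tilde s$ and
$$\|\chi\|^2\le(CAR^{-2}+o(1))\|g\|^2\le\epsilon^2\|g\|^2.$$
For $x\in Y$, the interior estimate for $\bar\partial$ gives
$$|\chi(x)|^2\le C\Big(\|\chi\|^2_{L^2(B(x,1))}+\sup_{B(x,1)}|\bar\partial\tilde s|^2\Big).$$
On this ball $\bar\partial\tilde s=\sum s_i\bar\partial\chi_i$. Integrating over $Y$ yields $\|\chi|_Y\|\le C(\epsilon+R^{-2})\|g\|$.

Thus $\tilde s-\chi$ is holomorphic, lies within $C\epsilon\|g\|$ of $E^D_{p,R}g$, and restricts to $g$ up to an error $C\epsilon\|g\|$. The operators $E^D_{p,R}$ are uniformly bounded by (4.3). For small $\epsilon$, we repeat the construction on the error and sum the geometric series. This gives the required exact extension. ∎

### 4.5. The Gaussian formula, a proof of Theorem 1.3

We return to the original norms. Let $y\in Y\setminus\operatorname{int}D$. We claim that every holomorphic section satisfies
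$$|s(y)|^2\le\big(\tfrac12+o(1)\big)\,p^n\,\tfrac{\omega^n/n!}{dv_X}(y)\,\|s\|^2 .$$
If $y$ is regular, this follows from Theorem 1.1 and (4.3) for the submanifold $\{y\}$. Otherwise it follows from Proposition 3.1 and the submean inequality on $B(y,R/\sqrt p)$, letting $R\to\infty$.

For peak sections $g_p$ at $y$, the claim and (1.2) give $\liminf p^k\|E_pg_p\|^2\ge2\kappa(y)$. On the other hand, $p^k\|E^0_pg_p\|^2\to\kappa(y)$. Both lower bounds follow.

Now suppose $Y\subset\operatorname{int}D$. Choose an open set $O$ with $Y\subset O\Subset\operatorname{int}D$ and $\omega>0$ on $\overline O$. Let $\chi_1$ be a cutoff supported in $O$ and equal to $1$ near $Y$. For small $\eta$, Richberg's theorem gives a smooth positive weight $\psi$ with $|\psi-u|<\eta/4$. On $O$, take the regularized maximum of $\varphi-\eta(1-\chi_1)$ and $\psi-\eta/2$, and use the latter outside $O$. This gives a smooth positive weight $\varphi'\le\varphi$ that equals $\varphi$ near $Y$.

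Let $E'_p$ be its extension operator, which satisfies (1.1). By [F1, Theorem 1.5], the kernel of $E'_p$ is bounded by $Cp^me^{-c\sqrt p\operatorname{dist}(x,y)}$. It remains to prove that $E_p-E_p'=-\Pi_pE_p'$ has norm $O(e^{-c\sqrt p})$.

Let $s$ be holomorphic with $\|s\|=1$ and $s|_Y=0$. Let $\chi_2$ be a cutoff equal to $1$ near $Y$ and supported where $\varphi=\varphi'$. Let $\alpha$ be the sum of the squared norms of sections of a power of $L$ that generate the ideal of $Y$. Solve $\bar\partial\chi=s\,\bar\partial\chi_2$ by [D] with the weight $p\varphi'+\tau\sqrt p\,\alpha+k\log\alpha$. Then
$$\chi|_Y=0,\qquad\|\chi e^{-\tau\sqrt p\,\alpha/2}\|_{\varphi'}\le Ce^{-c\tau\sqrt p}.$$
The holomorphic section $\chi_2s-\chi$ is $\varphi'$-orthogonal to $E_p'g$. For small fixed $\tau$, the kernel bound therefore gives
$$(s,E_p'g)_\varphi=(\chi,E_p'g)_{\varphi'}+O(e^{-c\sqrt p})\|g\|=O(e^{-c'\sqrt p})\|g\|.\qquad∎$$

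### 4.6. Hypersurfaces, a proof of Theorem 1.2(b)

Assume that $k=1$ and that $p\|E_p\|^2$ is bounded. We show that every $y\in Y$ is regular.

Extending peak sections at $x\in Y$ and multiplying by $\sqrt p$ gives sections $s_{x,p}$ of bounded norm with $|s_{x,p}(x)|^2\ge cp^n$. By (3.2), $Y\subset D$. Put $\Psi_p=\log(p^{-n}\rho_{s_{y,p}})$, so that $\Psi_p\le C$ and $\Psi_p(y)\ge-C$.

*Step 1: $\nu(x)\to0$ as $x\to y$.* By (2.1), (3.1) and Lemma 2.2(b), for any $A$ and large $p$,
$$\Psi_p(x)\le\int\Psi_p\,d\mu_x\le C-cA\,\nu(x).$$
Let $x\to y$, and then $A\to\infty$.

*Step 2: barriers off $Y$.* We claim that there are $c,\delta>0$ such that each $b\in D\cap B(y,\delta)$ with $d=\operatorname{dist}(b,Y)>0$ has a $c$-barrier at $(b,d/4)$.

Otherwise take a sequence $b_j\to y$ of failures, and blow up at the nearest points $y_j\in Y$ with $r_j=d_j$. By Step 1, $v_\infty$ is convex. It vanishes on $\{w=0\}$, so it depends only on $w$. After a rotation, it also vanishes at $w=1$. The function $h=|w|^2-v_\infty$ is subharmonic. It is harmonic where $v_\infty>0$, because the Monge–Ampère measure of $u$ is carried by $D$.

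Suppose the convex set $\{v_\infty=0\}\subset\mathbb C$ has empty interior. Then the $C^1$ function $h$ is harmonic off the real axis, hence everywhere. It has quadratic growth, which forces $v_\infty=2(\operatorname{Im}w)^2$. The sections $s_{y_j,p_j}$ with $p_j=\lceil r_j^{-2}\rceil$, multiplied by $p_j^{-n/2}$, then subconverge to a Fock function $f$ with $f(0)\ne0$. By (3.2), $|f(0,w)|^2\le Ce^{\operatorname{Re}w^2}$. Liouville's theorem gives $f(0,w)=f(0)e^{w^2/2}$. This is impossible, since $|f|^2e^{-|z|^2}$ tends to zero at infinity.

So the set has interior points arbitrarily near $1$, and $h$ is not harmonic on $\{|w-1|<\frac14\}$. Let $H$ be the harmonic function on this disc with the same boundary values as $h$. Then $H(1)>h(1)$. For small $\tau$, the function
$$\tfrac12|z'|^2+(1-\tau)h+\tau H+\tau^2|w-1|^2$$
satisfies the barrier criterion of Section 4.4 on $\{|z'|\le\frac14,\ |w-1|\le\frac14\}$. This contradiction proves the claim.

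*Step 3: a function with its maximum near $y$.* Fix a large $A$. By (1.2) and the gradient bound on $\rho$, there are $R,\epsilon>0$ such that $\Psi_p\le-A$ at all points within $\epsilon/\sqrt p$ of $Y$ and outside $B(y,R/\sqrt p)$.

Let $p'=Qp$ for a large integer $Q$. By (3.1), the set
$$D\cap\{\Psi_{p'}>-A\}\cap\{\operatorname{dist}(\cdot,Y)\ge\epsilon/\sqrt p\}$$
is covered by $N$ balls $B(b_i,6/\sqrt{p'})$ centered in it, where $N$ is bounded in terms of $A$.

If $b_i\notin B(y,\delta)$, put $\Theta_i=\log|s_{b_i}|^2$, with $s_{b_i}$ as in (2.4). Otherwise let $\sigma$ be the barrier at $(b_i,r)$ from Step 2, and put
$$\Theta_i=cr^{-2}(\sigma-v)+c'\chi\log\frac{|z-b_i|}{cr},$$
where $\chi$ is a cutoff at scale $cr$ inside $B(b_i,cr)$ and $c'$ is small. In both cases $\Theta_i\le1$, $\Theta_i(y)\ge-C$, and $\Theta_i+P_i\varphi$ is psh for some $P_i=O(p/\epsilon^2)$. For $Q$ large, $\Theta_i\le-NA$ on the $i$-th ball.

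Define
$$\Psi=\Psi_p+\Psi_{p'}+N^{-1}\sum_i\Theta_i.$$
Then $\Psi+P\varphi$ is psh with $P=O(p)$. With $C$ independent of $A$, we have $\Psi(y)\ge-C$, and $\Psi\le C-A$ on $D\setminus B(y,R/\sqrt p)$. By (2.1), $\Psi$ attains its maximum on $D$. So if $A>2C$, it attains it at a point $b\in B(y,R/\sqrt p)$.

*Step 4: conclusion.* For $x$ close to $y$, choose $a_x=O(p^{-1/2})$ with $\pi\gamma_{a_x}\xi_x=b$. Apply (2.1) to $(\Psi+P\Phi)\circ\gamma_{a_x}$:
$$\int\big(\Psi(b)-\Psi\circ\pi\gamma_{a_x}\big)\,d\mu_x\le P\,G_x(a_x)\le-P\,dv_x(J_xa_x)+C'\nu(x).$$
Here $C'$ is independent of $p$.

The integrand is nonnegative. Since $\Psi\le\Psi_p+C$, (3.1) shows that it exceeds any given $A'$ outside a bounded number of balls of radius $O(p^{-1/2})$. By Lemma 2.2(b), for large $p$ the integral is at least $cA'\nu(x)$. Take $cA'>C'+2$ and fix such a $p$. Then $P\,dv_x(J_xa_x)\le-2\nu(x)$, and $J_xa_x$ converges as $x\to y$. So $y$ is regular, and $\theta(y)>0$ by Corollary 3.2. ∎
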